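\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,a4wide,microtype,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vrho}{\varrho}
\newcommand{\pa}{\partial}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\var}{\mathbf{var}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\conv}{conv}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}

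\title[A short proof of dynamical instability]{A short proof of the dynamical instability \\ of minimal surfaces at flat singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stuvard and Tonegawa proved that a stationary hypersurface whose blow-ups at some point approach a plane of multiplicity $Q\ge2$ at a suitable logarithmic rate is the initial datum of a Brakke flow which starts losing mass immediately. We give a short proof of their theorem, under the same hypotheses. It rests on one pointwise inequality: the forward heat kernel, plus a weighted square of the height over the plane, is a subsolution of the heat equation along every hyperplane. Testing Brakke's inequality with this function replaces the expanding holes lemma, the excess and density estimates for the flow, and the iteration over scales.

\medskip
\noindent\textsc{AMS Math Subject Classification (2020):} 53E10 (primary), 49Q05, 49Q15.
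\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Minimal surfaces are the equilibria of the mean curvature flow. In the weak formulation due to Brakke \cite{Brakke} the surfaces are allowed to be singular, and the initial datum need not determine its evolution. Thus a singular minimal surface $\Gamma_0$ may admit, besides the constant flow, a Brakke flow which attains $\Gamma_0$ continuously at $t=0$, keeps its boundary fixed, and has strictly less mass at all positive times. In that case $\Gamma_0$ is \emph{dynamically unstable}. Stuvard and Tonegawa asked which singularities force this behavior, and they obtained the following answer, whose exact form is Theorem \ref{t:main} below.

\begin{theoremletter}[\cite{ST}]\label{t:A}
Let $\Gamma_0\subset\R^{n+1}$ be a stationary, closed, countably $n$-rectifiable set. Assume that at some point $x_0\in\Gamma_0$
\begin{itemize}
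\item[(1)] a plane $T$ with multiplicity $Q\ge2$ occurs as a tangent cone, and
\item[(2)] the height of $(\Gamma_0-x_0)/r$ over $T$ is locally ${\rm O}(\log^{-\alpha}(1/r))$ as $r\to0^+$, with $\alpha>\frac12$.
\end{itemize}
Then $\Gamma_0$ is dynamically unstable.
\end{theoremletter}

The strategy of \cite{ST} is to leave at most one sheet of $\Gamma_0$ in an $\eps$-neighborhood of $x_0$, to flow the modified set, and to let $\eps\to0^+$. The difficulty is to show that this ``hole'' survives in the limit. In \cite{ST} it is followed through dyadic scales by means of Brakke's expanding holes lemma \cite[6.5]{Brakke}, which relies on tilt estimates and on the perpendicularity of the mean curvature. The error at each scale is an $L^2$ excess of the flow. It is bounded using two variants of Huisken's monotonicity formula \cite{Huisken} and a barrier argument, and the errors are then summed.

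The only other proof we know of is due to Motegi \cite{Motegi}. It retains the hole nucleation of \cite{ST}, the expanding holes lemma, and the excess and density estimates, and it replaces the summation by a blow-up argument which exploits integrality. In return it gives a more general theorem: no decay rate is needed, only a density larger than one and a small $L^2$ excess at all small scales. We do not reprove that extension here.

The purpose of this paper is to show that Theorem \ref{t:A} requires no analysis of the flow at intermediate scales. Let $x_0=0$, write $x=(x',z)\in\R^n\times\R$ with $T=\{z=0\}$, and consider, for $t>0$,
\begin{equation}\label{e:Phi}
\Phi:=\vrho+\Lambda w\,,\qquad
\vrho(x,t):=\frac{e^{-|x|^2/4t}}{(4\pi t)^{n/2}}\,,\qquad
w(x,t):=\frac{z^2}{(|x|^2+At)^{(n+2)/2}}\,.
\end{equation}
A few lines of calculus (Lemma \ref{l:sub}) show that, for suitable dimensional constants $A$ and $\Lambda$, the derivative $\pa_t\Phi$ is at most the trace of $D^2\Phi$ on any hyperplane. Hence the integral of $\Phi$ does not increase along a Brakke flow, up to an error ${\rm O}(t)$ due to a fixed cut-off. Once the hole is made, the initial integral of $\vrho$ sees at most one sheet, and the initial integral of $w$ is controlled by
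\begin{equation}\label{e:I}
I(R):=\int_{\Gamma_0\cap\{|x|<R\}}\frac{z^2}{|x|^{n+2}}\,d\Ha^n(x)\,.
\end{equation}
This tends to zero with $R$ because $\alpha>\frac12$. Consequently, as $t\to0^+$, the integral of $\vrho(\cdot,t)$ is asymptotically at most $1$ along the limit flow, while it is asymptotically at least $Q$ along the constant flow.

The scheme ``make a hole, flow, pass to the limit'' is taken from \cite{ST}. So are the use of convex hulls and perimeters in Proposition \ref{p:limit} and the last paragraph of the proof. We carry the scheme out in full and use no result of \cite{ST} or \cite{Motegi}; in particular, the hole is made by adding a thin cylinder to one phase, in place of a Lipschitz deformation. Testing a flow with subsolutions goes back to Brakke's barriers \cite[3.6, 3.7]{Brakke}. That the Hessian of the squared height controls the tilt is familiar from \cite{Allard,KT}, and quotients similar to $w$ appear in the height estimates of Ecker and Huisken \cite{EH}. Height weights multiplying the \emph{backward} heat kernel are used in \cite{KT,DGS}. To our knowledge, the subsolution $\Phi$ and its application here are new. Apart from textbook facts, we rely only on the existence theorem of \cite{ST21} and on the compactness theorem for Brakke flows, as do both earlier proofs.

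Section \ref{sec:notation} collects the definitions, and section \ref{sec:main} contains the hypotheses and the exact statement. The flow is constructed in section \ref{sec:hole}, the subsolution is treated in section \ref{sec:mono}, and section \ref{sec:proof} combines the two.

\section{Notation and terminology}\label{sec:notation}

\subsection{Basic notation}
Open and closed balls in $\R^{n+1}$ are written $U_r(x)$ and $B_r(x)$, and the center is omitted when it is the origin. We put $\R^+=[0,\infty)$, and $\omega_n$ is the volume of the unit ball of $\R^n$. For a set $E$, the symbols $|E|$, $\chi_E$, $\pa^*E$, and $\|\nabla\chi_E\|$ stand for its Lebesgue measure, characteristic function, reduced boundary, and perimeter measure, the last two being taken in the ambient open set $U$. A hyperplane $S\in\bG(n+1,n)$ is identified with the orthogonal projection onto it, so that $D^2f\cdot S$ is the trace on $S$ of the spatial Hessian of $f$.

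\subsection{Varifolds}
We refer to \cite{Allard,Simon}. All varifolds are $n$-dimensional. The weight of $V$ is $\|V\|$, and $\var(\Gamma,\theta)$ is the varifold of a rectifiable set $\Gamma$ with multiplicity $\theta$. When the first variation $\delta V$ is a measure absolutely continuous with respect to $\|V\|$, the mean curvature $h=h(\cdot,V)$ is defined by
\begin{equation}\label{e:h}
\delta V(X)=\int\nabla X\cdot S\,dV(x,S)=-\int h\cdot X\,d\|V\|\qquad\mbox{for }X\in C^1_c(U;\R^{n+1})\,.
\end{equation}
If $V$ is stationary, meaning that $\delta V=0$, then $r^{-n}\|V\|(U_r(x))$ is non-decreasing in $r$ as long as $U_r(x)\subset U$.

\subsection{Brakke flow}
We work with the same notion of solution as \cite{ST21,ST}.

\begin{definition}\label{d:brakke}
Varifolds $\{V_t\}_{t\ge0}$ in an open set $U\subset\R^{n+1}$ form a \emph{Brakke flow} if:
\begin{itemize}
\item[(a)] $V_t$ is integral for a.e.~$t$;
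\item[(b)] $\delta V_t$ is bounded and absolutely continuous with respect to $\|V_t\|$ for a.e.~$t$;
\item[(c)] $\|V_s\|(U)+\int_0^s\int|h|^2\,d\|V_t\|\,dt\le\|V_0\|(U)$ for every $s>0$;
\item[(d)] whenever $0\le t_1<t_2$ and $\phi\in C^1_c(U\times\R^+;\R^+)$,
\[
\|V_t\|(\phi(\cdot,t))\Big|_{t=t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\big(-\phi|h|^2+h\cdot\nabla\phi+\pa_t\phi\big)\,d\|V_t\|\,dt\,.
\]
\end{itemize}
The flow has \emph{fixed boundary} $\Sigma\subset\pa U$ if in addition
\begin{itemize}
\item[(e)] $\clos(\spt\|V_t\|)\setminus U=\Sigma$ for every $t\ge0$.
\end{itemize}
\end{definition}

The heat operator along a hyperplane $S$ is
\[
L_Sf:=\pa_tf-D^2f\cdot S\,.
\]
It obeys the rules
\begin{equation}\label{e:rules}
\begin{split}
L_S(uv)&=u\,L_Sv+v\,L_Su-2\,S(\nabla u)\cdot\nabla v\,,\\
L_S(F(u))&\le F'(u)\,L_Su\qquad\mbox{for convex $F$ of class $C^2$}\,.
\end{split}
\end{equation}
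Let $\phi\in C^2(U\times\R^+;\R^+)$ vanish for $x$ outside a compact subset of $U$. Discarding $-\phi|h|^2$ in (d), and using \eqref{e:h} with $X=\nabla\phi$, we find
\begin{equation}\label{e:test}
\|V_t\|(\phi(\cdot,t))\le\|V_0\|(\phi(\cdot,0))+\int_0^t\!\!\int L_S\phi(x,s)\,dV_s(x,S)\,ds\,.
\end{equation}

We shall need the standard compactness theorem in the following form.

\begin{theorem}[{\cite[7.1]{Ilmanen}, \cite[Theorem 3.7]{Ton}}]\label{t:compact}
A sequence of Brakke flows $\{V^j_t\}_{t\ge0}$ in $U$ with $\sup_j\|V_0^j\|(U)<\infty$ has a subsequence such that $\|V^j_t\|\to\|V_t\|$ as Radon measures in $U$ for every $t\ge0$. The limit $\{V_t\}_{t\ge0}$ satisfies {\rm(a)}, {\rm(d)}, and {\rm(b)} with ``locally bounded'' in place of ``bounded''.
\end{theorem}

\begin{remark}\label{r:energy}
If also $\|V^j_0\|(U)\to\|V_0\|(U)$, then the limit satisfies (b) and (c). Indeed, set $\ell(t):=\liminf_j\int|h(\cdot,V^j_t)|^2\,d\|V^j_t\|$. Fatou's lemma gives $\|V_s\|(U)+\int_0^s\ell\,dt\le\|V_0\|(U)$. For a.e.~$t$, the varifolds $V^j_t$ have bounded mass and first variation along a subsequence realizing $\ell(t)$. By \cite[6.4]{Allard} they subconverge to an integral varifold, which has weight $\|V_t\|$ and so equals $V_t$. Hence $|\delta V_t(X)|^2\le\ell(t)\int|X|^2\,d\|V_t\|$, that is, $\int|h(\cdot,V_t)|^2\,d\|V_t\|\le\ell(t)$.
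\end{remark}

\section{Main results}\label{sec:main}

The two assumptions below are those of \cite{ST}. The first one describes the admissible initial data.

\begin{assumption}\label{a:data}
Let $n\ge1$ and $N\ge2$.
\begin{itemize}
\item[(A1)] The domain $U\subset\R^{n+1}$ is bounded, strictly convex, and of class $C^2$.
\item[(A2)] The set $\Gamma_0\subset U$ is relatively closed and countably $n$-rectifiable, and $\Ha^n(\Gamma_0)<\infty$.
\item[(A3)] $U\setminus\Gamma_0$ is the disjoint union of non-empty open sets $E_{0,1},\dots,E_{0,N}$, called the \emph{phases}.
\item[(A4)] The set $\pa\Gamma_0:=(\clos\Gamma_0)\setminus U$ is non-empty, and each of its points lies in the closure of $(\clos E_{0,i})\setminus(U\cup\pa\Gamma_0)$ for at least two values of $i$.
\item[(A5)] $\Ha^n$-almost every point of $\Gamma_0$ belongs to $\bigcup_i\pa^*E_{0,i}$.
\end{itemize}
\end{assumption}

Here is the part of the existence theory that we use.

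\begin{theorem}[{\cite[Theorems 2.2 and 2.3]{ST21}}]\label{t:exist}
Under {\rm(A1)--(A4)} there is a Brakke flow $\{V_t\}_{t\ge0}$ with fixed boundary $\pa\Gamma_0$ and $\|V_0\|=\Ha^n\mres\Gamma_0$. It comes with pairwise disjoint open sets $E_1(t),\dots,E_N(t)\subset U$ such that $E_i(0)=E_{0,i}$ and, for all $i$ and all $t\ge0$:
\begin{itemize}
\item[(E1)] outside $\conv(\Gamma_0\cup\pa\Gamma_0)$, the measure $\|V_t\|$ vanishes and $E_i(t)$ coincides with $E_{0,i}$;
\item[(E2)] $\sum_{i=1}^N\|\nabla\chi_{E_i(t)}\|\le2\|V_t\|$;
\item[(E3)] $t\mapsto\chi_{E_i(t)}$ is continuous from $\R^+$ to $L^1(U)$.
\end{itemize}
\end{theorem}

For a stationary $\Gamma_0$ as below, the constant flow has all these properties, so Theorem \ref{t:exist} says nothing about instability. The second assumption concerns the singular point, which we place at the origin. As before, $x=(x',z)$ and $T=\{z=0\}$.

\begin{assumption}\label{a:flat}
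In addition to Assumption \ref{a:data}, suppose that:
\begin{itemize}
\item[(H0)] $V_0:=\var(\Gamma_0,1)$ is stationary and $\spt\|V_0\|=\Gamma_0$;
\item[(H1)] $0\in\Gamma_0$, and $\var(T,Q)$ is a tangent cone to $V_0$ at $0$ for some integer $Q\ge2$;
\item[(H2)] for some $r_0\in(0,1)$ and $\alpha>\frac12$, every $(x',z)\in\Gamma_0$ with $|x'|<r_0$ and $|z|<r_0$ satisfies
\[
|z|\le g(|x'|)\,,\qquad\mbox{where }g(s):=\frac{s}{\log^\alpha(1/s)}\,,\quad g(0):=0\,.
\]
\end{itemize}
\end{assumption}

\begin{theorem}\label{t:main}
Under Assumption \ref{a:flat}, there is a Brakke flow $\{V_t\}_{t\ge0}$ with fixed boundary $\pa\Gamma_0$ which satisfies
\begin{itemize}
\item[(i)] $\lim_{t\to0^+}\|V_t\|=\|V_0\|=\Ha^n\mres\Gamma_0$;
\item[(ii)] $\|V_t\|(U)<\|V_0\|(U)$ for every $t>0$.
\end{itemize}
\end{theorem}

From now on Assumption \ref{a:flat} is in force, and we decrease $r_0$ so that $r_0\le\frac12$ and $B_{r_0}\subset U$. By (H1), the monotonicity of the mass ratios of $V_0$, and (A2), there is $M<\infty$ such that
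\begin{equation}\label{e:density}
\Ha^n(\Gamma_0\cap U_r)\ge Q\,\omega_nr^n\quad\mbox{for }r\le r_0\,,\qquad
\Ha^n(\Gamma_0\cap B_r)\le Mr^n\quad\mbox{for all }r>0\,.
\end{equation}

\section{Hole nucleation}\label{sec:hole}

For small $\eps>0$ define $\lambda=\lambda(\eps)>0$ by $\lambda^{n+1}\eps=2g(\eps)$, so that $\lambda\to0$ as $\eps\to0^+$. Consider the thin closed cylinder
\[
Z_\eps:=\{|x'|\le\eps\,,\ |z|\le\lambda^{n+1}\eps\}\,,
\]
with top face $D_\eps:=Z_\eps\cap\{z=\lambda^{n+1}\eps\}$ and lateral wall $W_\eps:=Z_\eps\cap\{|x'|=\eps\}$. We always take $\eps$ so small that $\lambda\le1$, $2\eps<r_0$, and no phase is contained in $Z_\eps$.

\begin{lemma}\label{l:hole}
There are sets $\Gamma_0^\eps$ and $E^\eps_{0,1},\dots,E^\eps_{0,N}$ which satisfy {\rm(A2)--(A4)} and coincide with $\Gamma_0$ and $E_{0,1},\dots,E_{0,N}$ outside $Z_\eps$, and for which
\begin{equation}\label{e:hole}
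\Gamma_0^\eps\subset(\Gamma_0\setminus B_\eps)\cup D_\eps\cup W_\eps\,.
\end{equation}
\end{lemma}

\begin{proof}
Since $g$ is increasing, (H2) shows that $\Gamma_0\cap B_\eps\subset Z_\eps$ and that the bottom face of $Z_\eps$ misses $\Gamma_0$. This face is connected, so it lies in a single phase $E_{0,k}$. Give the cylinder to that phase:
\[
E^\eps_{0,k}:=E_{0,k}\cup{\rm int}\,Z_\eps\,,\qquad E^\eps_{0,i}:=E_{0,i}\setminus Z_\eps\quad\mbox{for }i\ne k\,.
\]
These sets are open, disjoint, and non-empty. The complement of their union in $U$ is
\[
\Gamma_0^\eps:=(\Gamma_0\setminus Z_\eps)\cup(\pa Z_\eps\setminus E_{0,k})\,,
\]
which satisfies (A2) and \eqref{e:hole}. Nothing has changed near $\pa U$, so (A4) persists.
\end{proof}

Let $\{V_t^\eps\}_{t\ge0}$ and $E_i^\eps(t)$ be given by Theorem \ref{t:exist} for these data.

\begin{proposition}\label{p:limit}
There are a sequence $\eps_j\to0^+$ and a Brakke flow $\{V_t\}_{t\ge0}$ with fixed boundary $\pa\Gamma_0$ such that $\|V_t^{\eps_j}\|\to\|V_t\|$ for every $t\ge0$, and conclusion {\rm(i)} of Theorem \ref{t:main} holds.
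\end{proposition}

\begin{proof}
We have $\Ha^n(\Gamma_0^\eps\,\triangle\,\Gamma_0)\to0$. Hence Theorem \ref{t:compact} and Remark \ref{r:energy} provide the sequence $\eps_j$ and a limit Brakke flow with $\|V_0\|=\Ha^n\mres\Gamma_0$. By (E2) and compactness in $BV$, for each $t\ge0$ the sets $E_i^{\eps_j}(t)$ converge in $L^1(U)$, along a subsequence which may depend on $t$, to pairwise disjoint sets $F_i(t)$ with
\begin{equation}\label{e:per}
\sum_{i=1}^N\|\nabla\chi_{F_i(t)}\|\le2\|V_t\|\,.
\end{equation}

\smallskip
\emph{The boundary condition.} The compact set $K:=\conv(\Gamma_0\cup\pa\Gamma_0\cup B_{r_0})$ meets $\pa U$ exactly in $\pa\Gamma_0$, by strict convexity. By (E1), $\spt\|V_t\|\subset K$, and $F_i(t)\setminus K=E_{0,i}\setminus K$ up to null sets. The first fact gives the inclusion $\subset$ in (e). Conversely, let $x\in\pa\Gamma_0$ and $r>0$. By (A4), for two values of $i$ the ball $U_r(x)$ contains a point of $(\clos E_{0,i})\setminus K$. Thus two of the sets $F_i(t)$ have positive measure in the connected open set $U\cap U_r(x)$, and \eqref{e:per} forces $\|V_t\|(U\cap U_r(x))>0$. This proves (e).

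\smallskip
\emph{The initial condition.} Suppose that $B_{2r}(y)\subset E_{0,i}$. Then $B_{2r}(y)\subset E_{0,i}^\eps$ for all small $\eps$. By \eqref{e:rules}, Brakke's sphere barrier $\phi=(4r^2-|x-y|^2-2nt)_+^3$ satisfies $L_S\phi\le0$ for all $S$. So \eqref{e:test} gives $\|V_t^\eps\|(U_r(y))=0$ for $0\le t\le r^2/n$. For these $t$, the function $\chi_{E_i^\eps(t)}$ is a.e.~constant in $U_r(y)$ by (E2), and the constant is $1$ by (E3). Therefore $|U_r(y)\setminus F_i(t)|=0$ for $t\le r^2/n$.

Each compact subset of $E_{0,i}$ is covered by finitely many such balls $U_r(y)$, so $|E_{0,i}\setminus F_i(t)|\to0$ as $t\to0^+$, for every $i$. Since $|\Gamma_0|=0$ and the $F_i(t)$ are disjoint, it follows that $\chi_{F_i(t)}\to\chi_{E_{0,i}}$ in $L^1(U)$. In a partition into sets of finite perimeter, $\Ha^n$-a.e.~point of a reduced boundary lies on exactly two of the reduced boundaries \cite[Theorem 4.17]{AFP}. Thus (A5), the lower semicontinuity of perimeter, and \eqref{e:per} yield, for $\varphi\in C^2_c(U;\R^+)$,
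\[
2\|V_0\|(\varphi)=\sum_{i=1}^N\|\nabla\chi_{E_{0,i}}\|(\varphi)\le\liminf_{t\to0^+}\sum_{i=1}^N\|\nabla\chi_{F_i(t)}\|(\varphi)\le2\liminf_{t\to0^+}\|V_t\|(\varphi)\,.
\]
On the other hand $\|V_t\|(\varphi)\le\|V_0\|(\varphi)+{\rm O}(t)$ by \eqref{e:test} and (c). This proves (i).
\end{proof}

\section{A monotonicity formula for expanding holes}\label{sec:mono}

We now fix the constants in \eqref{e:Phi}. With $p:=(n+2)/2$, let
\[
A:=2n+16p+1\,,\qquad \Lambda:=\sup_{\sigma\ge0}\frac{(A+\sigma)^{p+1}e^{-\sigma/4}}{2(4\pi)^{n/2}}<\infty\,.
\]

\begin{lemma}\label{l:sub}
For every $S\in\bG(n+1,n)$ we have $L_S\Phi\le0$ in $\R^{n+1}\times(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\nu=(\nu',\nu_{n+1})$ be a unit normal to $S$, and let $a:=|\nu'|=|S(e_{n+1})|$ be the tilt of $S$. Then $|x\cdot\nu|\le a|x|+|z|$. Since
\[
\pa_t\vrho=\Big(\frac{|x|^2}{4t^2}-\frac n{2t}\Big)\vrho\qquad\mbox{and}\qquad D^2\vrho\cdot S=\Big(\frac{|S(x)|^2}{4t^2}-\frac n{2t}\Big)\vrho\,,
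\]
we have
\begin{equation}\label{e:Lrho}
L_S\vrho=\frac{(x\cdot\nu)^2}{4t^2}\,\vrho\le\frac{\vrho}{2t^2}\,\big(a^2|x|^2+z^2\big)\,.
\end{equation}
Next, write $w=z^2q^{-p}$ with $q:=|x|^2+At$. We have $L_S(z^2)=-2a^2$ and $L_Sq=A-2n=16p+1$. Hence \eqref{e:rules} gives
\begin{equation}\label{e:Lw}
\begin{split}
q^{p+1}L_Sw&\le-2a^2q-p(16p+1)z^2+8p\,z\,S(e_{n+1})\cdot x\\
&\le-2a^2|x|^2-p(16p+1)z^2+\big(a^2|x|^2+16p^2z^2\big)\\
&\le-\big(a^2|x|^2+z^2\big)\,.
\end{split}
\end{equation}
Finally, $\vrho/(2t^2)\le\Lambda q^{-p-1}$, by the definition of $\Lambda$ with $\sigma=|x|^2/t$, because $p+1=\frac n2+2$. So \eqref{e:Lrho} and \eqref{e:Lw} imply $L_S\vrho+\Lambda L_Sw\le0$.
\end{proof}

\begin{proposition}\label{p:mono}
Let $\psi\in C^2_c(U;[0,1])$ equal $1$ near the origin. There is a constant $C_\psi$, depending only on $n$ and $\psi$, such that every Brakke flow $\{V_t\}_{t\ge0}$ in $U$ satisfies
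\begin{equation}\label{e:mono}
\int\psi\,\Phi(\cdot,t+\tau)\,d\|V_t\|\le\int\psi\,\Phi(\cdot,\tau)\,d\|V_0\|+C_\psi\,t\,\|V_0\|(U)\qquad\mbox{for all }t,\tau>0\,.
\end{equation}
\end{proposition}

\begin{proof}
From \eqref{e:Phi} we have $\Phi\le c(n)|x|^{-n}$ and $|\nabla\Phi|\le c(n)|x|^{-n-1}$ at all positive times. Since $\nabla\psi$ vanishes near the origin, \eqref{e:rules} and Lemma \ref{l:sub} give
\[
L_S(\psi\Phi)\le-\Phi\,D^2\psi\cdot S-2\,S(\nabla\psi)\cdot\nabla\Phi\le C_\psi\,.
\]
Now apply \eqref{e:test} to $\phi(x,s)=\psi(x)\Phi(x,s+\tau)$, and use $\|V_s\|(U)\le\|V_0\|(U)$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{sec:proof}

Let $\{V_t\}_{t\ge0}$ be the flow of Proposition \ref{p:limit}. Only (ii) remains to be proved. We shall apply \eqref{e:mono} to $\{V_t^\eps\}_{t\ge0}$ with
\[
\tau=\tau_\eps:=(\lambda\eps)^2\,,
\]
so that $\sqrt\tau$ is much smaller than the radius of $Z_\eps$ and much larger than its height. Below, $C$ denotes constants depending only on $n$ and $M$.

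\subsection{Step one: the initial integral}
By (H2), $|z|\le g(|x|)$ on $\Gamma_0\cap U_{r_0}$. Summing over dyadic annuli and using the upper bound in \eqref{e:density}, we obtain, with $I$ as in \eqref{e:I},
\begin{equation}\label{e:dyadic}
I(r_0)\le C\sum_{k=1}^\infty(k\log2)^{-2\alpha}<\infty\,,\qquad
\int_{\Gamma_0\setminus B_\eps}\frac{d\Ha^n}{|x|^{n+1}}\le\frac C\eps\,.
\end{equation}
In particular $I(R)\to0$ as $R\to0^+$. This is the only use of the inequality $\alpha>\frac12$. We claim that, for $0<R\le r_0$,
\begin{equation}\label{e:initial}
\int_{\Gamma_0^\eps\cap U_R}\Phi(\cdot,\tau_\eps)\,d\Ha^n\le1+\Lambda I(R)+C\lambda\,.
\end{equation}
To see this, we integrate $\vrho(\cdot,\tau_\eps)$ and $w(\cdot,\tau_\eps)$ over the pieces in \eqref{e:hole}.
\begin{itemize}
\item The integral of $\vrho$ over any affine hyperplane is at most $1$. Hence $\int_{D_\eps}\vrho\le1$.
\item We have $\vrho\le(\lambda\eps)^{-n}$ and $\Ha^n(W_\eps)\le C\lambda^{n+1}\eps^n$. Hence $\int_{W_\eps}\vrho\le C\lambda$.
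\item We have $\vrho\le C\sqrt{\tau_\eps}\,|x|^{-n-1}$. Hence $\int_{\Gamma_0\setminus B_\eps}\vrho\le C\lambda$ by \eqref{e:dyadic}.
\item On $Z_\eps$ we have $w\le(\lambda^{n+1}\eps)^2(\lambda\eps)^{-n-2}=\lambda^n\eps^{-n}$. Hence $\int_{D_\eps\cup W_\eps}w\le C\lambda$.
\item We have $w\le z^2|x|^{-n-2}$. Hence $\int_{\Gamma_0\cap U_R}w\le I(R)$.
\end{itemize}
Together these bounds give \eqref{e:initial}.

\subsection{Conclusion}
Fix $R\in(0,r_0]$, and take $\psi$ as in Proposition \ref{p:mono} with support in $U_R$. Since $\vrho\le\Phi$, \eqref{e:mono} and \eqref{e:initial} yield
\[
\int\psi\,\vrho(\cdot,t+\tau_\eps)\,d\|V_t^\eps\|\le1+\Lambda I(R)+C\lambda+C_\psi\,t\,\Ha^n(\Gamma_0^\eps)\,.
\]
For fixed $t>0$, the integrand converges uniformly to $\psi\,\vrho(\cdot,t)$ as $\eps=\eps_j\to0$. Therefore
\[
\int\psi\,\vrho(\cdot,t)\,d\|V_t\|\le1+\Lambda I(R)+C_\psi\,t\,\Ha^n(\Gamma_0)\,.
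\]
Let $t\to0^+$, noting that $(1-\psi)\vrho(\cdot,t)\to0$ uniformly, and then let $R\to0^+$. We obtain
\begin{equation}\label{e:one}
\limsup_{t\to0^+}\int\vrho(\cdot,t)\,d\|V_t\|\le1\,.
\end{equation}
On the other hand, the superlevel sets of $\vrho(\cdot,t)$ are balls centered at the origin, so the lower bound in \eqref{e:density} gives
\begin{equation}\label{e:Q}
\liminf_{t\to0^+}\int\vrho(\cdot,t)\,d\|V_0\|\ge Q\lim_{t\to0^+}\int_{T\cap U_{r_0}}\vrho(\cdot,t)\,d\Ha^n=Q\ge2\,.
\end{equation}
By \eqref{e:one} and \eqref{e:Q}, $\|V_t\|\ne\|V_0\|$ for all sufficiently small $t>0$.

Suppose now that (ii) fails at some time $s>0$. By (c), $\|V_s\|(U)=\|V_0\|(U)$ and $h(\cdot,V_t)=0$ for a.e.~$t\in(0,s)$. Then (d), with test functions constant in time on $[0,s]$, gives $\|V_s\|\le\|V_t\|\le\|V_0\|$ as measures for $0<t<s$. The outer two measures have the same finite mass, so $\|V_t\|=\|V_0\|$ for all $t\in(0,s)$. This contradiction proves (ii). \qed

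\end{document}
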